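\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\begin{document}

\title{On the natural boundary of weighted zeta functions for expanding unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small\noindent
{\bf Abstract - }We determine the domain of existence of the dynamical zeta function of a piecewise smooth expanding unimodal map with a piecewise smooth positive weight. Whenever the critical orbit is infinite, this domain is a disk bounded by a natural boundary. Its radius is the inverse of the upper growth rate of the weight along the critical orbit. The map may be nonlinear, and no recurrence or genericity assumption is made. Complex weights are covered under one condition, which cannot be omitted. This proves a conjecture made by Dahlqvist in 1996 and identifies the average that fixes the radius. The main tool is an extension of Szeg\H{o}'s theorem to power series whose coefficients are modulated by an unbounded cocycle.
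\end{quote}

\section{Introduction and preliminaries}

The resonances of a chaotic system can be computed from its periodic orbits, as poles of dynamical zeta functions. How many of them can be reached depends on how far these functions can be continued. For smooth expanding maps with a finite Markov partition the zeta functions are meromorphic in the plane \cite{Rue}. For general piecewise expanding interval maps, Baladi and Keller \cite{BK} obtained a meromorphic extension to a disk of finite radius.

Dahlqvist \cite{Dah} showed that pruning is a true obstruction. The topological zeta function of a unimodal map with aperiodic kneading sequence has the unit circle as a natural boundary, and a rescaling carries this over to the weights $|f'|^{\beta-1}$ for the tent map. The proof combines the kneading series of Milnor and Thurston \cite{MT} with Szeg\H{o}'s theorem \cite{Sz} on series whose coefficients take finitely many values. There is a similar result for $\beta$-transformations \cite{FLP}. These arguments need a constant weight. For nonlinear expanding maps, section 4 of \cite{Dah} conjectures a natural boundary at $|z|=\langle|f'|^{1-\beta}\rangle$, where the average is unspecified but expected to be geometric.

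Later work has come close to this question from several sides. Butterley, Canestrari and Jain \cite{BCJ} bounded the essential spectral radius of the transfer operator from below, on a wide class of Banach spaces, by the lower growth rate of the weight along the orbits of the discontinuities. They also built spaces on which it exceeds the upper growth rate by arbitrarily little, and they note that the link with zeta functions on general spaces is open. Baladi, Marmi and Sauzin \cite{BMS} used the right limits of Breuer and Simon \cite{BS} to find a natural boundary for a different object, the susceptibility function, when the critical orbit is dense. For random compositions, almost sure natural boundaries of zeta functions were found by Buzzi \cite{Buz} and by Nakano and Suzuki \cite{NS}, whose proof resamples independent variables. To our knowledge the conjecture itself has remained open. We prove it here for every map with an infinite critical orbit, and for general weights.

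Let $f:[0,1]\to[0,1]$ be continuous with $f(0)=f(1)=0$. We assume that $f$ is $C^\infty$ on each of the closed intervals $I_L=[0,c]$ and $I_R=[c,1]$, with $f'>1$ on $I_L$ and $f'<-1$ on $I_R$. A {\em weight} is a complex function $g$ which extends from either side of $c$ to a nowhere vanishing $C^\infty$ function on $I_L$, respectively $I_R$. Put $g_n(x)=\prod_{j=0}^{n-1}g(f^jx)$. The zeta function and the Fredholm determinant are defined for small $z$ by
\begin{equation}
\zeta_g(z)=\exp\sum_{n\ge1}\frac{z^n}{n}\sum_{f^nx=x}g_n(x),\qquad
d_g(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{f^nx=x}\frac{g_n(x)}{1-1/(f^n)'(x)}\Big).
\end{equation}
Comparing exponents gives
\begin{equation}
\zeta_g=d_{g/f'}/d_g\ . \label{quot}
\end{equation}
Write $c_n=f^n(c)$ and define $\varrho=\varrho(g)\in(0,\infty)$ by
\begin{equation}
1/\varrho=\limsup_{n\to\infty}|g(c_1)g(c_2)\cdots g(c_n)|^{1/n}\ . \label{rho}
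\end{equation}
Our main result is the following.

\begin{Th}
Suppose that the orbit of $c$ is infinite. Then $d_g$ extends holomorphically, and $\zeta_g$ meromorphically, to the disk $|z|<\varrho$. If
\begin{equation}
g(c^-)+g(c^+)\neq0\ , \label{nondeg}
\end{equation}
in particular if $g>0$, then neither function has a meromorphic continuation across any point of the circle $|z|=\varrho$.
\end{Th}

A finite critical orbit gives a finite Markov partition. For positive weights there is therefore a complete dichotomy: $\zeta_g$ is meromorphic in the plane if the critical orbit is finite, and has the natural boundary $|z|=\varrho$ otherwise.

From now on the critical orbit is infinite. The kneading sequence $s=s_1s_2\ldots$ is defined by $c_n\in I_{s_n}$. It is not eventually periodic, because distinct points have distinct itineraries. We put $P_n=s_1\ldots s_n$, and $b_n=1$ or $-1$ as $P_n$ contains an even or odd number of $R$'s.

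The proof rests on an expansion of $d_g$ along the kneading sequence. Given $\theta\in(0,1)$ and a function $A$ on nonempty finite words, let $\|A\|$ be the least $K$ such that $|A|\le K$, and $|A(w)-A(w')|\le K\theta^m$ whenever $w$ and $w'$ {\em end} with the same $m$ letters. If $\|A\|<\infty$, then $A$ extends by continuity to words that are infinite to the left. The letter $C$ denotes positive constants whose value may change. The next result is proved in appendix A.

\begin{Th}
There are $\theta\in(0,1)$, functions $\alpha,A_0,A_1,\ldots$ on words, and a function $\Delta$ holomorphic in a disk of radius greater than one, such that $d_g(\varrho z)=\Delta(z)-\sum_{n\ge1}a_nz^n$, where
\begin{equation}
a_n=\sum_{m=1}^{n}\Gamma_{m-1}\,A_{n-m}(s_1\ldots s_m),\qquad
\Gamma_n=\prod_{m=1}^{n}\alpha(s_1\ldots s_m)\ , \label{an}
\end{equation}
and
\begin{equation}
\|\alpha\|<\infty,\quad \inf|\alpha|>0,\quad \|A_j\|\le C\theta^j,\quad
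\limsup_{n\to\infty}|\Gamma_n|^{1/n}=1\ . \label{hyp}
\end{equation}
Moreover $|A_0(wR)-A_0(wL)|\ge C^{-1}|g(c^-)+g(c^+)|$ for every word $w$.
\end{Th}

In section 3 we show that series of this form have natural boundaries, and deduce Theorem 1.

\section{A short tour of special cases}

{\bf a)} {\em Piecewise constant weights.} Let $g$ equal $g_L$ on $I_L$ and $g_R$ on $I_R$. Identity (\ref{loops}) of appendix A then reduces to a known weighted kneading formula (cf.\ \cite{BR,RT}),
\begin{equation}
1/\zeta_g(z)=1-(g_L+g_R)\sum_{n:\,s_n=R}b_{n-1}\,g_{n-1}(c_1)z^n
=(1-g_Lz)\sum_{n\ge0}b_n\,g_n(c_1)z^n\ . \label{const}
\end{equation}
For $g=1$ this is the series of \cite{Dah}. When $|g_L|\ne|g_R|$, the numbers $\varrho^ng_n(c_1)$ need not be bounded, or bounded away from zero. Szeg\H{o}'s theorem is thus already insufficient for maps with two different slopes.

\vspace{0.2cm}

{\bf b)} {\em The sign of the derivative.} If $g_L=1$ and $g_R=-1$, then (\ref{const}) gives $\zeta_g\equiv1$. So condition (\ref{nondeg}) cannot be omitted.

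\vspace{0.2cm}

{\bf c)} {\em The weights $|f'|^{\beta-1}$, $\beta$ real.} Let $\underline\chi$ and $\overline\chi$ be the lower and upper limits of $n^{-1}\log|(f^n)'(c_1)|$. Theorem 1 places the natural boundary at
\begin{equation}
\varrho=e^{(1-\beta)\underline\chi}\quad(\beta\le1),\qquad
\varrho=e^{(1-\beta)\overline\chi}\quad(\beta\ge1)\ .
\end{equation}
The average in the conjecture is therefore the geometric mean along the critical orbit. Suppose that this orbit is equidistributed for the absolutely continuous invariant probability measure $\mu$. Since $\mu$ has no atom at $c$, we get
\begin{equation}
\varrho=\exp\Big((1-\beta)\int\log|f'|\,d\mu\Big)\ . \label{typ}
\end{equation}
Schnellmann \cite[Theorems 1.2 and 1.3]{Sch} proved equidistribution for almost every parameter in transversal families of mixing maps, and in families of skew tent maps with increasing slopes.

\vspace{0.2cm}

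{\bf d)} {\em The Baladi--Keller disk.} The radius $\varrho_{BV}$ obtained in \cite{BK} is given by $1/\varrho_{BV}=\lim_n(\sup_x|g_n(x)|)^{1/n}$. It was also suggested in \cite{Dah} that the natural boundary generically lies on the edge of this disk. This is not so. Take a skew tent map with slopes $\lambda_L$ and $-\lambda_R$, where $\lambda_L>\lambda_R>1$, and let $\beta<1$. The fixed point in $I_R$ gives $\varrho_{BV}=\lambda_R^{1-\beta}$. No other orbit stays in $I_R$ forever, so $\mu(I_L)>0$. Whenever (\ref{typ}) applies,
\[
\varrho/\varrho_{BV}=(\lambda_L/\lambda_R)^{(1-\beta)\mu(I_L)}>1\ .
\]

\section{Noncontinuable series driven by a cocycle}

This section does not involve the map. We work with any finite alphabet and prove the following.

\begin{Th}
Let $s=s_1s_2\ldots$ be a sequence which is not eventually periodic, and let $a_n$ be given by (\ref{an}). Assume (\ref{hyp}), and assume that
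\begin{equation}
|A_0(w\ell)-A_0(w\ell')|\ge C^{-1} \label{sep}
\end{equation}
for all words $w$ and all letters $\ell\ne\ell'$. Then $F(z)=\sum a_nz^n$ converges for $|z|<1$, and every point of the unit circle is singular.
\end{Th}

Szeg\H{o}'s theorem is the case where the letters are complex numbers, $\alpha=1$, $A_0(w\ell)=\ell$ and $A_j=0$ for $j\ge1$. Taking $\alpha=A_0$ instead and rescaling $z$, we see that a series with nonzero coefficients whose {\em ratios} $a_{n+1}/a_n$ take finitely many values is either rational or has a natural boundary.

Proofs of Szeg\H{o}'s theorem compare two places where $s$ has a long common past and different next letters. Here $|\Gamma_n|$ might be very small at all such places, compared with its size elsewhere. We will show that continuation forces it to be exponentially small there in a limit sequence, and then that this is impossible.

We need the quantities (\ref{an}) for sequences $\sigma=(\sigma_k)_{k>k_0}$ with $-\infty\le k_0\le0$. Let $\sigma_{\le k}$ be the part of $\sigma$ that ends at $\sigma_k$. Define $\Gamma_k(\sigma)$ for $k\ge k_0$ by $\Gamma_0=1$ and $\Gamma_k=\alpha(\sigma_{\le k})\Gamma_{k-1}$. With $\omega=\sqrt\theta$, put
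\begin{equation}
a_k(\sigma)=\sum_{k_0<m\le k}\Gamma_{m-1}(\sigma)A_{k-m}(\sigma_{\le m}),\qquad
Q_k(\sigma)=\sup_{k_0\le m\le k}\omega^{k-m}|\Gamma_m(\sigma)|\ .
\end{equation}
If $Q_0(\sigma)<\infty$, the sums converge and $|a_k(\sigma)|\le CQ_k(\sigma)$. The shift $(S^n\sigma)_k=\sigma_{n+k}$ acts by
\[
\Gamma_k(S^n\sigma)=\Gamma_{n+k}(\sigma)/\Gamma_n(\sigma),\qquad
a_k(S^n\sigma)=a_{n+k}(\sigma)/\Gamma_n(\sigma)\ .
\]
Call $\sigma$ {\em tame} if $Q_0(\sigma)=1$. If tame sequences converge letter by letter to a two-sided sequence, then each $\Gamma_k$ converges and the limit is tame. Each $a_k$ converges too, by dominated convergence.

\begin{Le}
Let $\sigma,\sigma'$ be tame, and let $N$ be the first positive index at which they differ. There is a number $\lambda$ with $|\lambda|\le C$ such that $D_k=a_k(\sigma')-\lambda a_k(\sigma)$ satisfies
\begin{equation}
|D_k|\le C\omega^kQ_k(\sigma)\quad(0\le k<N),\qquad
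|\Gamma_N(\sigma)|\le C|D_N|+C\omega^NQ_N(\sigma)\ . \label{comp}
\end{equation}
The constants do not depend on $\sigma$, $\sigma'$ or $N$.
\end{Le}

\noindent{\em Proof.} Put $\lambda=\Gamma_{N-1}(\sigma')/\Gamma_{N-1}(\sigma)$. For $1\le m<N$ the ratio $\alpha(\sigma'_{\le m})/\alpha(\sigma_{\le m})$ and its inverse are $1+O(\theta^m)$. Hence $C^{-1}\le|\lambda|\le C$ and
\[
\Gamma_{m-1}(\sigma')=\lambda\Gamma_{m-1}(\sigma)\,(1+O(\theta^m))\qquad(1\le m<N)\ .
\]
Let $0\le k\le N$. The terms of $D_k$ with a given index $m$, where $1\le m\le k$ and $m<N$, contribute
\[
O(\theta^{k-m}\theta^m|\Gamma_m(\sigma)|)=O(\omega^{k+m}Q_k(\sigma))\ .
\]
By tameness, the terms with $m\le0$ contribute $O(\theta^k)$ in total. This is $O(\omega^kQ_k(\sigma))$, since $Q_k\ge\omega^k$. The first inequality follows.

For $k=N$ there is the further term
$\lambda\Gamma_{N-1}(\sigma)\big(A_0(\sigma'_{\le N})-A_0(\sigma_{\le N})\big)$.
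By (\ref{sep}) the last factor has modulus at least $C^{-1}-C\theta^N$. This gives the second inequality. $\Box$

\vspace{0.2cm}

Two more lemmas are proved in appendix B. The first describes the sequences for which all coefficients cancel.

\begin{Le}
Let $\sigma$ be two-sided, with $|\Gamma_k(\sigma)|\le1$ and $a_k(\sigma)=0$ for all $k\in\mathbb Z$. Then $\sigma$ is periodic and $\inf_k|\Gamma_k(\sigma)|>0$.
\end{Le}

The second is a form of Beurling's gap theorem \cite[ch.\ VII]{Koo}. Let $\Sigma_\delta$ be the sector $0<|z|<e^\delta$, $|\arg z|<\delta$, and let $\Omega_\delta$ be its union with the open unit disk.

\begin{Le}
Let $(y_k)_{k\in\mathbb Z}$ be bounded. Suppose that a function $B$, holomorphic in $\Omega_\delta$, equals $\sum_{k\ge0}y_kz^k$ where $|z|<1$ and $-\sum_{k<0}y_kz^k$ where $|z|>1$. Suppose also that, for some $\nu\in(0,1)$ and infinitely many positive integers $N$,
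\[
|y_k|\le e^{-\nu N}\quad\mbox{for }|k-N|\le\nu N\ .
\]
Then $y_k=0$ for all $k$.
\end{Le}

We also use a classical fact on multipliers. Let $\phi$ be entire with $|\phi^{(p)}(0)|\le\tau^p$ for all $p\ge0$. For $H=\sum h_kz^k$ write $\phi*H=\sum\phi(k)h_kz^k$. Near the origin,
\[
(\phi*H)(z)=\sum_{p\ge0}\frac{\phi^{(p)}(0)}{p!}\,\partial_\xi^pH(ze^\xi)\big|_{\xi=0}\ .
\]
By Cauchy's estimates this series continues $\phi*H$ to those $z$ for which all points $ze^\xi$, $|\xi|\le2\tau$, lie in the domain of $H$, and
\begin{equation}
|(\phi*H)(z)|\le2\max_{|\xi|\le2\tau}|H(ze^\xi)|\ . \label{mult}
\end{equation}

\vspace{0.2cm}

\noindent{\em Proof of Theorem 3.} Convergence follows from $|a_n|\le CQ_n(s)$. Suppose that $F$ is regular at some point of the unit circle. A rotation of $z$ multiplies $\alpha$ and the $A_j$ by constants of modulus one. So we may assume that $F$ is holomorphic in $\Omega_{3\delta}$, where $0<\delta<1$ and $\omega e^{2\delta}<1$. We reach a contradiction in four steps. The first two adapt Agmon's method of normalising a series at its maximal terms \cite{Ag1,Ag2}.

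\vspace{0.2cm}

{\bf i/} {\em Choice of a limit sequence.} Since $\limsup|\Gamma_n|^{1/n}=1$, there are positive integers $t_j,p_j$ with $2^{p_j}|\Gamma_{t_j}|\ge j$ and $\sum_jp_j/t_j\le\delta/2$. The function
\[
\phi(x)=\prod_{j\ge1}(1+x/t_j)^{p_j}
\]
is entire, with $|\phi^{(p)}(0)|\le(\delta/2)^p$. On $x\ge0$ its logarithmic derivative is positive, at most $\delta/2$, and tends to zero. Thus $\phi(n)=e^{o(n)}$, and $\tilde F=\phi*F$ is holomorphic in $\Omega_{2\delta}$. The sequence $\phi(n)|\Gamma_n|$ is unbounded.

Take $\epsilon_i\downarrow0$ and let $n_i$ maximise $\phi(n)e^{-\epsilon_in}|\Gamma_n|$. The maximum tends to infinity, and hence so does $n_i$. Passing to a subsequence, we may assume that the $n_i$ are distinct and that $\sigma^i=S^{n_i}s$ converges to a two-sided sequence $\sigma$. Put
\[
\phi_i(x)=e^{-\epsilon_ix}\,\frac{\phi(n_i+x)}{\phi(n_i)}
=e^{-\epsilon_ix}\prod_j\Big(1+\frac{x}{t_j+n_i}\Big)^{p_j},\qquad
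\tau_i=\epsilon_i+\sum_j\frac{p_j}{t_j+n_i}\ .
\]
Then $\tau_i\to0$ and $|\phi_i^{(p)}(0)|\le\tau_i^p$, so $\phi_i\to1$ pointwise. Also $e^{-\tau_ik}\le\phi_i(k)\le e^{\tau_ik}$ for $k\ge0$.

The choice of $n_i$ means that $\phi_i(m)|\Gamma_m(\sigma^i)|\le1$ for all $m\ge-n_i$. For $k\ge m\ge-n_i$ we have $\omega^{k-m}\phi_i(k)\le\phi_i(m)$, because $\omega e^{\delta/2}<1$. Therefore
\begin{equation}
\phi_i(k)Q_k(\sigma^i)\le1,\qquad |\phi_i(k)a_k(\sigma^i)|\le C\qquad(k\ge-n_i)\ . \label{bdd}
\end{equation}
In particular each $\sigma^i$ is tame. In the limit, for all $k\in\mathbb Z$,
\begin{equation}
|\Gamma_k(\sigma)|\le1,\qquad Q_k(\sigma)\le1,\qquad \phi_i(k)a_k(\sigma^i)\to a_k(\sigma)\ . \label{lim}
\end{equation}

\vspace{0.2cm}

{\bf ii/} {\em The tails are bounded across the arc.} The function
\begin{equation}
B_i(z)=\sum_{k\ge0}\phi_i(k)a_k(\sigma^i)z^k
=\frac{z^{-n_i}\tilde F(e^{-\epsilon_i}z)}{\phi(n_i)e^{-\epsilon_in_i}\Gamma_{n_i}}
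-\sum_{-n_i<k<0}\phi_i(k)a_k(\sigma^i)z^k
\end{equation}
is holomorphic in $\Omega_{2\delta}$. The fraction tends to zero uniformly on the part of $\overline{\Sigma_\delta}$ where $|z|\ge1$. By (\ref{bdd}) we get $|B_i(z)|\le C/\big|1-|z|\big|$ in the unit disk and on $\overline{\Sigma_\delta}$.

Following M.~Riesz, consider $(z-e^{i\delta})(z-e^{-i\delta})B_i(z)$. These functions are uniformly bounded on the boundary of $\Sigma_\delta$, hence also inside. So the $B_i$ are uniformly bounded on compact subsets of $\Omega_\delta$. By (\ref{lim}) and Vitali's theorem they converge there to a holomorphic function $B$, and
\begin{equation}
B(z)=\sum_{k\ge0}a_k(\sigma)z^k\quad(|z|<1),\qquad
B(z)=-\sum_{k<0}a_k(\sigma)z^k\quad(|z|>1)\ . \label{refl}
\end{equation}
In the language of \cite{BS}, the limit is reflectionless.

\vspace{0.2cm}

{\bf iii/} {\em The cocycle is small at the first disagreement.} Let $N_i$ be the first positive index at which $\sigma^i$ and $\sigma$ differ. Since $s$ is not eventually periodic, $N_i$ is finite for all $i$ except possibly one. Moreover $N_i\to\infty$. Apply Lemma 1 with $\sigma'=\sigma^i$, obtaining $\lambda_i$ and $D_k^i$. The function $B_i-\lambda_i\,\phi_i*B$ has Taylor coefficients $\phi_i(k)D^i_k$.

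We estimate the coefficient of order $N_i$ by conformal mapping, as is done for two random samples in \cite{NS}. Let $\Phi$ map the unit disk conformally onto the star-shaped domain $\Omega_\delta$, with $\Phi(0)=0$ and $\Phi'(0)>0$. The Schwarz lemma gives $\Phi'(0)>1$. Fix $r<1$ with $r\Phi'(0)>1$, and let $\mathcal K=\Phi(\{|\xi|\le r\})$.

By step ii/ and (\ref{mult}), for large $i$ the functions $B_i-\lambda_i\,\phi_i*B$ are holomorphic near $\mathcal K$ and uniformly bounded on it. By (\ref{comp}) and (\ref{lim}), their Taylor polynomials of degree $N_i-1$ are bounded on $\mathcal K$ by $C\sum_k(\omega e^{\tau_i+\delta})^k\le C$. The remainder, composed with $\Phi$, is therefore uniformly bounded on $|\xi|\le r$. Its expansion starts with $\phi_i(N_i)D^i_{N_i}\Phi'(0)^{N_i}\xi^{N_i}$. Cauchy's estimate gives
\[
|D^i_{N_i}|\le Ce^{\tau_iN_i}(r\Phi'(0))^{-N_i}\ .
\]
By the second inequality in (\ref{comp}), there is $\nu_1>0$ such that
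\begin{equation}
|\Gamma_{N_i}(\sigma)|\le e^{-\nu_1N_i}\quad\mbox{for all large }i\ . \label{small}
\end{equation}

\vspace{0.2cm}

{\bf iv/} {\em Conclusion.} Since $\alpha$ and $1/\alpha$ are bounded, there is $\nu_2>0$ such that $|\Gamma_k(\sigma)|\le e^{-\nu_1N_i/2}$ for $|k-N_i|\le2\nu_2N_i$. Using $|\Gamma_m(\sigma)|\le1$ for the remaining indices, we obtain
\[
|a_k(\sigma)|\le CQ_k(\sigma)\le C\max\big(e^{-\nu_1N_i/2},\omega^{\nu_2N_i}\big)
\qquad(|k-N_i|\le\nu_2N_i)\ .
\]
By (\ref{refl}) and Lemma 3, all $a_k(\sigma)$ vanish. Lemma 2 then gives $\inf_k|\Gamma_k(\sigma)|>0$, which contradicts (\ref{small}). $\Box$

\vspace{0.2cm}

\noindent{\em Proof of Theorem 1.} By Theorem 2, $d_g$ is holomorphic for $|z|<\varrho(g)$. The function $g/f'$ is also a weight, and $\varrho(g/f')\ge\varrho(g)\inf|f'|>\varrho(g)$. So $d_{g/f'}$ is holomorphic in a strictly larger disk, and (\ref{quot}) continues $\zeta_g$ meromorphically to $|z|<\varrho(g)$.

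Assume (\ref{nondeg}). By Theorems 2 and 3, $d_g$ is singular at every point of $|z|=\varrho(g)$. Poles are isolated, so $d_g$ has no meromorphic continuation across any such point either. A meromorphic continuation of $\zeta_g$ would give one of $d_g=d_{g/f'}/\zeta_g$. $\Box$

\section{Concluding remarks}

The number $1/\varrho$ is the upper growth rate $\Lambda^{\sup}$ of \cite{BCJ}. The spectral bounds of that paper meet only when the upper and lower growth rates agree. Theorem 1 shows that for the zeta function the upper rate is exact, whether or not they agree.

There is also a consequence for cycle expansions. Under (\ref{nondeg}) the Taylor series of $d_g$ has radius of convergence exactly $\varrho$, however smooth the branches are. Jentzsch's theorem \cite{Tit} states that every point of the circle of convergence of a power series is a limit of zeros of its partial sums. The zeros of the truncated determinants must therefore accumulate on the whole circle $|z|=\varrho$. This is the behaviour described in \cite{Dah}, now established for nonlinear maps.

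We have not classified the weights with $g(c^-)+g(c^+)=0$, and the method does not cover maps with a smooth critical point. Maps with several discontinuity orbits would need further hypotheses, because their contributions can cancel. For example, $x\mapsto2x+a \bmod 1$ is conjugate on the circle to the doubling map, so its topological zeta function is rational for every $a$.

\section*{Appendix A}

Here we prove Theorem 2. We write $d_g$ as the determinant of an operator-valued kneading series, and show that the part of this series which limits its convergence has rank one.

\vspace{0.2cm}

{\em Counting periodic orbits.} We use a signed version of Hofbauer's diagram \cite{Hof}. Let $\one_y$ be the indicator function of $[0,y]$, taken modulo finite sets, so that $\one_0=0$. The points $c_n$ are distinct and positive, so the $\one_{c_n}$ are linearly independent. For $\ell\in\{L,R\}$ let $E_\ell$ be the linear map that sends the indicator of an interval $I$ to the indicator of $f(I\cap I_\ell)$. Then
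\[
\begin{array}{lll}
E_L\one_{c_n}=\one_{c_{n+1}}, & E_R\one_{c_n}=0 & \mbox{if }s_n=L,\\[2pt]
E_L\one_{c_n}=\one_{c_1}, & E_R\one_{c_n}=\one_{c_1}-\one_{c_{n+1}} & \mbox{if }s_n=R.
\end{array}
\]
These formulas define a graph with vertices $1,2,\ldots$ whose edges carry a letter and a sign. For a word $w=w_1\ldots w_m$, let $\iota(w)$ be the signed number of closed paths labelled $w$. Every closed path visits the vertex $1$, so there are finitely many of them, and $\iota(w)$ is the diagonal sum of $E_w=E_{w_m}\cdots E_{w_1}$.

We claim that $\iota(w)=1$ if $f^m$ has a fixed point with itinerary $w$, and $\iota(w)=0$ otherwise. Let $I_w=\{x: f^{j-1}x\in I_{w_j},\ 1\le j\le m\}$. If $I_w$ has no interior, then $E_w=0$. In that case there is no such fixed point, since periodic orbits avoid $c$.

Otherwise write $I_w=[p,q]$, and let $\varepsilon=\pm1$ be the orientation of $f^m$ on $I_w$. Each of $p,q$ is $0$, $1$, or a point that reaches $c$ in fewer than $m$ steps. So neither is a point $c_n$, and $f^mp,f^mq\in\{0,c_1,\ldots,c_m\}$. We have
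\[
E_w\one_{c_n}=\left\{\begin{array}{ll}
0 & c_n<p,\\
\varepsilon(\one_{c_{n+m}}-\one_{f^mp}) & p<c_n<q,\\
\varepsilon(\one_{f^mq}-\one_{f^mp}) & q<c_n.
\end{array}\right.
\]
Summing the diagonal entries gives $\iota(w)=\varepsilon\big([f^mq>q]-[f^mp>p]\big)$, where $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one. The function $\varepsilon(f^mx-x)$ is strictly increasing on $[p,q]$. It vanishes at an endpoint only when $p=0$, and then $\varepsilon=1$. So $\iota(w)$ is the number of its zeros, as claimed.

The first return loops at the vertex $1$ are labelled $P_{n-1}L$ and $P_{n-1}R$, for each $n$ with $s_n=R$. Both have the sign $b_{n-1}$. Let $\mathcal C$ be the set of these words, and let $\mathrm{sg}$ denote the sign. If $\mathrm t$ is a function on words which is invariant under cyclic permutation, then, as formal series,
\begin{equation}
\sum_{w}\frac{z^{|w|}}{|w|}\,\iota(w)\,\mathrm t(w)
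=\sum_{m\ge1}\frac1m\sum_{w^1,\ldots,w^m\in\mathcal C}\mathrm t(w^1\cdots w^m)\prod_{j=1}^m\mathrm{sg}(w^j)z^{|w^j|}\ . \label{loops}
\end{equation}
Indeed, a closed path of length $n$, with one of its $m$ visits to the vertex $1$ marked, is the same thing as a sequence of $m$ loops with one of its $n$ positions marked.

\vspace{0.2cm}

{\em The kneading operator.} The inverse branches $\psi_\ell$ of $f$ are defined on $[0,c_1]$. Extend them to real $2\pi$-periodic $C^\infty$ functions with $|\psi_\ell'|\le\kappa<1$ which take values in $[-1,2]$, are injective on $[-1,2]$, and take no value more than twice per period. To do so, continue each branch to $[-1,2]$ strictly monotonically with small additional variation, and return monotonically along the rest of the period. Choose smooth periodic functions $h_\ell$ with $e^{h_\ell}=g\circ\psi_\ell$ on $[0,c_1)$.

For periodic $u$ put $T_\ell u=e^{h_\ell}\,u\circ\psi_\ell$. For $w=w_1\ldots w_n$ put $T_w=T_{w_n}\cdots T_{w_1}$. Then $T_wu=G_w\cdot u\circ\psi_w$, where
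\[
\psi_w=\psi_{w_1}\circ\cdots\circ\psi_{w_n},\qquad
G_w=\exp\sum_{j=1}^nh_{w_j}\circ\psi_{w_{j+1}\ldots w_n}\ .
\]
The function $\psi_w$ also takes no value more than twice per period.

For $k\ge1$ we have $|\psi_w^{(k)}|\le C_k\kappa^n$. This follows by induction on $k$, since for $k\ge2$ the chain rule and the bounds on lower derivatives give $|\psi_{\ell w}^{(k)}|\le\kappa|\psi_w^{(k)}|+C_k\kappa^{2n}$. Put $U_w=G_w/G_w(c_1)$. The $j$th term in the exponent of $U_w$ is $O(\kappa^{n-j})$ in every $C^k$ norm, and depends only on $w_j\ldots w_n$. Hence
\begin{equation}
\|U_w^{\pm1}\|_{C^k}\le C_k,\qquad \|U_w-U_{w'}\|_{C^k}\le C_k\kappa^m \label{dist}
\end{equation}
whenever $w$ and $w'$ end with the same $m$ letters.

Let $\gamma_n=|g_n(c_1)|$. We have $\psi_{P_n}(c_{n+1})=c_1$ and $G_{P_n}(c_{n+1})=g_n(c_1)$. It follows that $C^{-1}\gamma_n\le|G_{P_n}|\le C\gamma_n$, and that for $w\in\mathcal C$ of length $n$
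\begin{equation}
\|G_w\|_{C^k}\le C_k\gamma_n,\qquad \|\psi_w-c_1\|_{C^k}\le C_k\kappa^n\ . \label{est}
\end{equation}

Let $\mathrm t(w)$ be the diagonal sum of $T_w$ in the Fourier basis. The map $x\mapsto x-\psi_w(x)$ is a diffeomorphism of the circle. Changing variables and using Fourier inversion, we find
\begin{equation}
\mathrm t(w)=\sum_{k\in\mathbb Z}\frac1{2\pi}\int_0^{2\pi}G_w(x)e^{-ik(x-\psi_w(x))}dx
=\frac{G_w(x_w)}{1-\psi_w'(x_w)}\ ,
\end{equation}
where $x_w$ is the fixed point of $\psi_w$. The sum converges absolutely, and $\mathrm t$ is invariant under cyclic permutation. If $\iota(w)=1$, then $x_w$ is the periodic point of $f$ with itinerary $w$, and $\mathrm t(w)$ is its term in the definition of $d_g$. With this choice of $\mathrm t$, the left side of (\ref{loops}) is $-\log d_g(z)$.

Let $\ev(u)=u(c_1)$ and $T_w^0u=G_w\cdot(u\circ\psi_w-u(c_1))$. Define
\[
M(z)=\sum_{w\in\mathcal C}\mathrm{sg}(w)z^{|w|}T_w\ ,
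\]
and define $M_0(z)$ and $V(z)$ by the same sum with $T_w$ replaced by $T_w^0$ and $G_w$ respectively. Then
\begin{equation}
M(z)=M_0(z)+V(z)\otimes\ev\ . \label{split}
\end{equation}

\vspace{0.2cm}

{\em Decomposition of $M_0$.} We split $M_0$ into a triangular part and a trace class part. This device is standard for smooth expanding maps, see \cite[ch.\ 3]{Bal}. For an integer $r\ge2$, let $H^r$ be the Sobolev space of the circle with norm $\|u\|_r^2=\sum_k\max(1,|k|)^{2r}|\hat u_k|^2$. For $w\in\mathcal C$ of length $n$,
\begin{equation}
\|T_w^0u\|_r\le C\gamma_n\kappa^{n(r-1/2)}\|u\|_r+C_r\gamma_n\kappa^n\|u\|_{C^{r-1}}\ , \label{LY}
\end{equation}
where the first constant does not depend on $r$. To see this, differentiate $r$ times. The only term containing $u^{(r)}$ is $G_w\,(u^{(r)}\circ\psi_w)(\psi_w')^r$. The change of variables $y=\psi_w(x)$, which is at most two to one, bounds its $L^2$ norm by the first term of (\ref{LY}). By (\ref{est}), all other terms and the mean value of $T^0_wu$ are bounded by the second.

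Next consider the $j$th Fourier coefficient of $T_w^0e^{ikx}$. It vanishes if $k=0$. For $|j|\ge|k|\ge1$ we write it as
\[
\frac{ik}{2\pi}\int_0^1e^{ik(1-t)c_1}\int_0^{2\pi}G_w(x)(\psi_w(x)-c_1)\,
e^{-ij\left(x-t\frac kj\psi_w(x)\right)}dx\,dt\ .
\]
The function $x-t\frac kj\psi_w(x)$ has derivative at least $1-\kappa$, and its higher derivatives are uniformly bounded. Repeated integration by parts and (\ref{est}) bound the coefficient by $C_p\gamma_n\kappa^n|j|^{-p}$, for every $p$. Normalising the Fourier basis in $H^r$ multiplies it by at most $|j|^r$. So the matrix entries with $|j|\ge|k|$ are absolutely summable. They form a trace class operator on $H^r$, with trace norm at most $C_r\gamma_n\kappa^n$.

Fix $\varrho_1$ with $\varrho<\varrho_1<\varrho/\kappa$, so that $\sum\gamma_n\kappa^n\varrho_1^n<\infty$. Then $M_0(z)$ is holomorphic near the disk $|z|\le\varrho_1$. Its part $X_1(z)$ with $|j|\ge|k|$ is holomorphic there in trace norm. Choose $r$ so large that $2C\sum_n\gamma_n\kappa^{n(r-1/2)}\varrho_1^n\le1/4$, with $C$ as in (\ref{LY}).

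Let $\Pi_K$ be the projection onto the frequencies $|k|>K$. As $K\to\infty$, the norm of $\Pi_K:H^r\to C^{r-1}$ tends to zero. So does $\|X_1(z)\Pi_K\|$, uniformly for $|z|\le\varrho_1$. Fix $K$ large and set
\[
Y(z)=(M_0(z)-X_1(z))\Pi_K,\qquad X(z)=M_0(z)-Y(z)\ .
\]
On $|z|\le\varrho_1$ we then have $\|Y(z)\|\le1/2$, and $X=X_1\Pi_K+M_0(1-\Pi_K)$ is holomorphic in trace norm. Both vanish at $z=0$. The operator $Y(z)$ maps $e^{ikx}$ into the span of the $e^{ijx}$ with $|j|<|k|$, so all its powers have zero diagonal.

\vspace{0.2cm}

{\em The determinant.} By (\ref{est}), $V(z)$ is holomorphic in $|z|<\varrho$ with values in $H^r$. The operator $M-Y=X+V\otimes\ev$ is of trace class. Hence
\[
\mathcal D(z)=\det\big((1-Y)^{-1}(1-M)\big)=\det\big(1-(1-Y)^{-1}(X+V\otimes\ev)\big)
\]
is holomorphic for $|z|<\varrho$. For small $z$, the expansion of a perturbation determinant \cite[ch.\ IV]{GK} reads
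\[
-\log\mathcal D(z)=\sum_{m\ge1}\frac1m\,\mathrm{Tr}\big(M(z)^m-Y(z)^m\big)\ .
\]
Compute the trace of each Taylor coefficient in the Fourier basis. The powers of $Y$ contribute nothing, and we obtain the right side of (\ref{loops}). Thus $\mathcal D=d_g$.

Put $Z=(1-Y)^{-1}X$. The Fredholm minor $\det(1-Z)(1-Z)^{-1}$ extends to an entire function of the trace class operator $Z$ \cite[ch.\ 5]{Sim}. Therefore
\[
\Lambda(z)=\det(1-Z)\;\ev\circ(1-Z)^{-1}(1-Y)^{-1}=\sum_{j\ge0}\Lambda_jz^j
\]
is holomorphic for $|z|<\varrho_1$, with values in the dual of $H^r$, and $\Lambda_0=\ev$. The formula for a rank one perturbation of a determinant gives
\begin{equation}
d_g(z)=\det(1-Z(z))-\Lambda(z)V(z)\ . \label{rank}
\end{equation}

Now set $\Delta(z)=\det(1-Z(\varrho z))$ and
\[
\begin{array}{ll}
\alpha(wL)=\varrho\,g(c^-)U_w(c),\qquad & \alpha(wR)=-\varrho\,g(c^+)U_w(c),\\[3pt]
A_j(wL)=0, & A_j(wR)=\varrho^{j+1}\Lambda_j(T_L+T_R)U_w\ .
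\end{array}
\]
We have $G_{w\ell}=G_w(c_1)\,T_\ell U_w$ and $\psi_\ell(c_1)=c$. Hence $\Gamma_n=b_n\varrho^nG_{P_n}(c_1)$, which gives $\limsup|\Gamma_n|^{1/n}=1$, and
\[
V(\varrho z)=\varrho\sum_{m:\,s_m=R}z^m\,\Gamma_{m-1}(T_L+T_R)U_{P_{m-1}}\ .
\]
Inserting this in (\ref{rank}) yields (\ref{an}). The other bounds in (\ref{hyp}) follow from (\ref{dist}) and Cauchy's estimates for $\Lambda_j$, for any $\theta$ with $\max(\kappa,\varrho/\varrho_1)<\theta<1$. Finally,
\[
A_0(wR)-A_0(wL)=\varrho\,\big(g(c^-)+g(c^+)\big)U_w(c)\ ,
\]
and $|U_w(c)|\ge C^{-1}$ by (\ref{dist}). This proves Theorem 2.

\section*{Appendix B}

{\em Proof of Lemma 2.} Let $\mathcal R=\{k:Q_k(\sigma)=|\Gamma_k(\sigma)|\}$. This is the set of $k$ for which $S^k\sigma$ is tame. We first count its elements, as in Pliss's lemma. The quantity $\omega^{-k}Q_k(\sigma)$ is the running maximum of $\omega^{-m}|\Gamma_m(\sigma)|$. It is at most $\omega^n$ at $k=-n$ and equals $1$ at $k=0$. It increases only at elements of $\mathcal R$, each time by a bounded factor. So $\mathcal R$ has at least $n/C$ elements in $(-n,0]$.

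Regard subsets of $\mathbb Z$ as points of $\{0,1\}^{\mathbb Z}$, and take a weak limit point of the measures $n^{-1}\sum_{-n<k\le0}\delta_{\mathcal R-k}$. It is shift invariant and gives positive mass to the sets that contain $0$. By Birkhoff's theorem its support contains a set $\mathcal R^*$ whose density in the positive integers exists and is positive. After a translation we may assume that $0\in\mathcal R^*$.

Every neighbourhood of $\mathcal R^*$ has positive mass, so $\mathcal R-k_i\to\mathcal R^*$ for some $k_i\to-\infty$. We may assume that $k_i\in\mathcal R$ and that $S^{k_i}\sigma$ converges to a sequence $\sigma^*$. Then $\sigma^*$ is tame, all $a_k(\sigma^*)$ vanish, and $Q_k(\sigma^*)=|\Gamma_k(\sigma^*)|$ for $k\in\mathcal R^*$.

Since $\mathcal R^*$ has a positive density, the distance from $N$ to the preceding element of $\mathcal R^*$ is $o(N)$. The ratio $Q_k/|\Gamma_k|$ grows by at most a bounded factor in each step. Hence
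\begin{equation}
Q_N(\sigma^*)\le e^{o(N)}|\Gamma_N(\sigma^*)|\qquad(N\to\infty)\ . \label{temp}
\end{equation}
Suppose that $N$ is the first positive index at which $S^{k_i}\sigma$ differs from $\sigma^*$. Lemma 1 applies with $D_N=0$ and gives $|\Gamma_N(\sigma^*)|\le C\omega^NQ_N(\sigma^*)$. By (\ref{temp}), this bounds $N$ independently of $i$. As $S^{k_i}\sigma\to\sigma^*$, there can be no such $N$ when $i$ is large.

Thus, for all large $i$, the tail $(\sigma_k)_{k>k_i}$ coincides with $(\sigma^*_k)_{k>0}$. Comparing two values of $i$ shows that this one-sided sequence has a period $p$. Since $k_i\to-\infty$, the whole of $\sigma$ has period $p$. Then $\Gamma_{k+p}(\sigma)=\Gamma_k(\sigma)\Gamma_p(\sigma)$. Boundedness on $\mathbb Z$ forces $|\Gamma_p(\sigma)|=1$, so $\inf_k|\Gamma_k(\sigma)|>0$. $\Box$

\vspace{0.3cm}

\noindent{\em Proof of Lemma 3.} Put $h=\delta/2$. As $r\uparrow1$,
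\[
\sum_{k\in\mathbb Z}y_kr^{|k|}e^{ikt}=B(re^{it})-B(r^{-1}e^{it})\to0
\]
uniformly for $|t|\le h$. Integrating against a bounded function $H$ gives
\begin{equation}
\sum_ky_k\,v(k)=0\quad\mbox{if}\quad v(x)=\int_{-h}^hH(t)e^{itx}dt\quad\mbox{and}\quad\sum_k|v(k)|<\infty\ . \label{gap}
\end{equation}
For an integer $m\ge1$ let
\[
W(x)=\Big(\frac{\sin(hx/m)}{hx/m}\Big)^m .
\]
This is an average of the functions $\cos ax$ with $0\le a\le h$. We also have
\[
\frac{1-\cos ax}{x^2}=\frac12\int_{-a}^a(a-|t|)e^{itx}dt\ .
\]
So (\ref{gap}) applies to $v(x)=(1-W(x-\xi))/(x-\xi)^2$ for every nonreal $\xi$, and gives
\begin{equation}
G(\xi):=\sum_k\frac{y_k}{(k-\xi)^2}=\sum_k\frac{y_k\,W(k-\xi)}{(k-\xi)^2}\ . \label{G}
\end{equation}
The function $G$ does not depend on $m$. It is meromorphic in the plane, and holomorphic and bounded for $\mathrm{Im}\,\xi\ge1$.

Take a large $N$ as in the hypothesis. Let $\xi=x+i$ with $|x-N|\le\nu N/2$, and choose $m=\lfloor h\nu N/(2e)\rfloor$. For all $k$,
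\[
|W(k-\xi)|\le e^h\min\Big(1,\frac m{h|k-\xi|}\Big)^m .
\]
If $|k-N|\le\nu N$, then $|y_k|\le e^{-\nu N}$. Otherwise $|k-\xi|\ge\nu N/2$, and so $|W(k-\xi)|\le e^{h-m}$. By (\ref{G}), $|G(x+i)|\le Ce^{-\nu'N}$ on the interval $|x-N|\le\nu N/2$, with $\nu'>0$ independent of $N$.

Each such interval contributes less than a fixed negative number to
\[
\int_{-\infty}^{\infty}\frac{\log|G(x+i)|}{1+x^2}\,dx\ ,
\]
and infinitely many of the intervals are disjoint. The integral is therefore $-\infty$. A bounded holomorphic function in a half-plane with divergent logarithmic integral vanishes identically \cite[ch.\ III]{Koo}. Hence $G\equiv0$, and the coefficients $y_k$ of its double poles are zero. $\Box$

\begin{thebibliography}{99}
{\small
\bibitem{Rue} D.~Ruelle, {\em An extension of the theory of Fredholm determinants}, Publ.\ Math.\ IH\'ES {\bf 72} (1990) 175.
\bibitem{BK} V.~Baladi and G.~Keller, Comm.\ Math.\ Phys.\ {\bf 127} (1990) 459.
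\bibitem{Dah} P.~Dahlqvist, {\em On the effect of pruning on the singularity structure of zeta functions}, arXiv preprint (June 1996).
\bibitem{MT} J.~Milnor and W.~Thurston, {\em On iterated maps of the interval}, Lecture Notes in Math.\ {\bf 1342} (1988) 465.
\bibitem{Sz} G.~Szeg\H{o}, {\em \"Uber Potenzreihen mit endlich vielen verschiedenen Koeffizienten}, Sitzungsber.\ Preuss.\ Akad.\ Wiss.\ (1922) 88.
\bibitem{FLP} L.~Flatto, J.~C.~Lagarias and B.~Poonen, Ergod.\ Th.\ Dynam.\ Sys.\ {\bf 14} (1994) 237.
\bibitem{BCJ} O.~Butterley, G.~Canestrari and S.~Jain, {\em Discontinuities cause essential spectrum}, arXiv:2205.12607.
\bibitem{BMS} V.~Baladi, S.~Marmi and D.~Sauzin, {\em Natural boundary for the susceptibility function of generic piecewise expanding unimodal maps}, arXiv:1205.5226.
\bibitem{BS} J.~Breuer and B.~Simon, Adv.\ Math.\ {\bf 226} (2011) 4902.
\bibitem{Buz} J.~Buzzi, {\em Some remarks on random zeta functions}, Ergod.\ Th.\ Dynam.\ Sys.\ {\bf 22} (2002) 1031.
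\bibitem{NS} Y.~Nakano and S.~Suzuki, {\em Random zeta functions under a spectral gap}, arXiv:2611.40411.
\bibitem{BR} V.~Baladi and D.~Ruelle, Ergod.\ Th.\ Dynam.\ Sys.\ {\bf 14} (1994) 621.
\bibitem{RT} H.~H.~Rugh and L.~Tan, {\em Kneading with weights}, arXiv:1407.5313.
\bibitem{Sch} D.~Schnellmann, {\em Typical points for one-parameter families of piecewise expanding maps of the interval}, arXiv:0911.5411.
\bibitem{Ag1} S.~Agmon, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (3) {\bf 66} (1949) 263.
\bibitem{Ag2} S.~Agmon, Trans.\ Amer.\ Math.\ Soc.\ {\bf 70} (1951) 492.
\bibitem{Koo} P.~Koosis, {\em The logarithmic integral I}, Cambridge University Press (1988).
\bibitem{Tit} E.~C.~Titchmarsh, {\em The theory of functions}, 2nd ed., Oxford University Press (1939), ch.\ VII.
\bibitem{Hof} F.~Hofbauer, Israel J.\ Math.\ {\bf 34} (1979) 213.
\bibitem{Bal} V.~Baladi, {\em Dynamical zeta functions and dynamical determinants for hyperbolic maps}, Springer (2018).
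\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein, {\em Introduction to the theory of linear nonselfadjoint operators}, Amer.\ Math.\ Soc.\ (1969).
\bibitem{Sim} B.~Simon, {\em Trace ideals and their applications}, 2nd ed., Amer.\ Math.\ Soc.\ (2005).
}
\end{thebibliography}
\end{document}
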